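\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\C}{\mathbb{C}}
\newcommand{\GC}{G_{\mathbb{C}}}
\newcommand{\Gt}{\tilde{G}_{\mathbb{C}}}
\newcommand{\Bt}{\tilde{B}}
\newcommand{\Ut}{\tilde{U}}
\newcommand{\LG}{\mathcal{L}_G}
\newcommand{\Qv}{\mathcal{Q}^{\vee}}

\title{Generating varieties via orbit closures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Fix a compact, simple, simply-connected Lie group $G$ with complexification
$\GC$, and put $\Gt=\GC(\C[z,z^{-1}])$ and $P=\GC(\C[z])$. The quotient
$\LG=\Gt/P$ is the affine Grassmannian. It is a union of projective
varieties, the Schubert varieties $X_\lambda$, one for each element $\lambda$
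of the coroot lattice $\Qv$. It is also homeomorphic to the group of based
algebraic loops in $G$. Its points can therefore be multiplied, and its
integral homology $H_*\LG$ is a ring under the Pontrjagin product.

Bott \cite{bott} showed that this ring is generated by the homology of a
compact manifold. Mitchell \cite{mbott} obtained Schubert varieties with the
same property whenever $G$ has a minuscule coweight, and Littig and Mitchell
\cite{lm} found one that works in every Lie type. They call $X_\lambda$ a
\emph{geometric generating variety} when two conditions hold for each
$n\geq 1$:
\begin{enumerate}
\item[(1)] multiplication maps $X_\lambda^n$ onto a Schubert variety
$X_{\lambda_n}$ of dimension $n\dim X_\lambda$;
\item[(2)] the resulting map $H_*X_\lambda^n\to H_*X_{\lambda_n}$ is onto.
\end{enumerate}
The purpose of this note is to give a short proof of their main theorem, in
which $\alpha_0$ is the highest root.

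\begin{theorem}[Littig--Mitchell]\label{main}
Conditions (1) and (2) hold for $\lambda=-\alpha_0^\vee$ and
$\lambda_n=-n\alpha_0^\vee$.
\end{theorem}

The only earlier proof we know of is the one in \cite{lm}. There the balanced
product $\Gt\times_P\LG$ is made into an ind-variety and decomposed into
bi-Schubert cells, which are studied by means of Bott--Samelson varieties.
This leads to a second product on $H_*\LG$. Steinberg's lemma and an argument
in the Bruhat order then factor each Schubert class with respect to the second
product, and a topological trivialization transfers the conclusion to the
Pontrjagin product.

Our proof factors a single point of each Schubert cell instead of factoring
its homology class. Suppose the point is a product of $n$ loops. The partial
products form a point of $\LG^n$, which we move by the unipotent group that
parametrizes the cell. The closure of this orbit maps birationally onto the
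Schubert variety, and taking successive quotients turns it into the cycle
required in (2). This is Lemma~\ref{lift}. It also gives one of the two
inclusions in (1), and the other is a one-line computation with root subgroups.
The only properties of $\LG$ that we quote are its basic ones: the group
structure, the ind-variety structure and the Schubert cells. We need no Bott--Samelson
varieties, no reduced words or Bruhat order, no second product, and no
algebraic or cell structure on a balanced product.

Several ingredients are borrowed. The comparison of loop multiplication with
the action of $\Gt$ is central to \cite{lm}; see also \cite{magyar} and
\cite[\S 2]{yz}. Sequences of partial products are the points of the
convolution varieties of geometric representation theory, and
Lemma~\ref{anti} and the convolution form of (1) are well known in that subject
\cite{mv,dhl}. The closest precedent for Lemma~\ref{lift} is the triviality of
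convolution morphisms over Schubert cells, which Haines
\cite[Proposition 5.3]{haines} proves with the same unipotent group. Proving
surjectivity by lifting subvarieties birationally is the idea behind envelopes
in intersection theory \cite[\S 18.3]{fulton}. What we add is the observation
that one orbit closure for each cell suffices for Theorem~\ref{main}, with no
study of the convolution variety or of its fibers.

\section{Notation and Conventions}

Let $T\subset G$ be a maximal torus. Let $B$ and $B^-$ be opposite Borel
subgroups of $\GC$ containing $T$, and let $U$ be the unipotent radical of $B$.
The roots of $U$ are the positive roots, and $\lambda\in\Qv$ is
\emph{antidominant} if $\alpha(\lambda)\leq 0$ for all $\alpha>0$. Homology has
integer coefficients, dimensions are complex, and varieties carry the classical
topology. Everything recalled in this section is standard.

\bigskip\noindent
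\emph{Loop Groups.} Write $\Omega_{alg}G$ for the topological group of those
$f\in\Gt$ with $f(S^1)\subset G$ and $f(1)=1$. Each $\nu\in\Qv$ defines a
homomorphism $z^\nu:S^1\to T$, which lies in $\Omega_{alg}G$. For a root
$\alpha$ and an integer $k$, let $U_{\alpha,k}=\exp(z^k\mathfrak{g}_\alpha)$,
where $\mathfrak{g}_\alpha$ is the root space. Then
\begin{equation}\label{conj}
z^\nu\, U_{\alpha,k}\,z^{-\nu}=U_{\alpha,\,k+\alpha(\nu)}. \tag{$\dagger$}
\end{equation}
As in \cite{lm}, the Iwahori subgroup is $\Bt=\{f\in P: f(0)\in B^-\}$. It
contains $U_{\alpha,k}$ exactly when $k\geq 1$, or $k=0$ and $\alpha<0$.

\bigskip\noindent
\emph{The Affine Grassmannian.} Put $t_\nu=z^\nu P\in\LG$, so that $t_0$ is the
basepoint. The Schubert cell $e_\nu$ is the orbit $\Bt t_\nu$, and $X_\nu$ is
its closure. We use three facts, for which see \cite[Chapter 8]{ps} and
\cite[Chapters 6, 7 and 13]{kumar}; for (C), see also \cite[\S 4]{haines}.
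\begin{enumerate}
\item[(A)] The map $\Omega_{alg}G\to\LG$, $f\mapsto fP$, is a homeomorphism.
This is what defines the multiplication in Theorem~\ref{main}.
\item[(B)] $\Gt$ acts on $\LG$ by homeomorphisms. The space $\LG$ is the direct
limit of an increasing sequence of $P$-invariant projective varieties. Each of
them is a finite union of Schubert cells, and $P$ acts on it algebraically,
through $\GC(\C[z]/z^r)$ for some $r$.
\item[(C)] The subgroups $U_{\alpha,k}\subset\Bt$ with $k<\alpha(\nu)$ generate
a unipotent algebraic group $\Ut_\nu$, whose dimension is the number of these
subgroups. The map $u\mapsto ut_\nu$ is an isomorphism of varieties
$\Ut_\nu\to e_\nu$.
\end{enumerate}

\noindent
\emph{Fundamental Classes.} A locally closed subvariety has the same closure in
the classical and Zariski topologies \cite[\S I.10]{mumford}. An irreducible
projective variety $Z$ has a fundamental class $[Z]\in H_{2\dim Z}Z$, and a
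birational morphism $Z\to Z'$ of such varieties sends $[Z]$ to $[Z']$. If a
projective variety is paved by affine spaces, the classes of their closures
form a basis of its homology \cite[\S 19.1]{fulton}. In particular, the classes
$[X_\nu]$ with $t_\nu\in X_\mu$ form a basis of $H_*X_\mu$, and all the
$[X_\nu]$ together form a basis of $H_*\LG$.

\section{Multiplication in $\LG$}

We write $x*y$ for the group law of $\LG$, and $gx$ for the action of
$g\in\Gt$. If $\dot x\in\Omega_{alg}G$ is the loop with $x=\dot xP$, then
$x*y=\dot xy$. The identity is $t_0$, and $t_\nu*t_{\nu'}=t_{\nu+\nu'}$.

\begin{lemma}\label{equiv}
Let $A\subset\LG$ be $P$-invariant. For $g\in\Gt$ and $x\in\LG$,
\[
(gP)*A=gA \qquad\text{and}\qquad (gx)*A=g(x*A).
\]
\end{lemma}

\begin{proof}
The based loop representing $gP$ is $gp$ for some $p\in P$, and $gpA=gA$. This
is the first formula. It shows that both sides of the second are $g\dot xA$.
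\end{proof}

Let $N\subset\Bt$ be the group generated by the $U_{\alpha,k}$ with $\alpha<0$
and $k\geq 0$.

\begin{lemma}\label{anti}
Let $\lambda$ be antidominant. Then

a) $\dim X_\lambda=\sum_{\alpha<0}\alpha(\lambda)$;

b) $e_\lambda=Nt_\lambda$ and $z^\lambda Nz^{-\lambda}\subset N$;

c) $X_\lambda$ is $P$-invariant.
\end{lemma}

\begin{proof}
The subgroups that generate $\Ut_\lambda$ in (C) are the $U_{\alpha,k}$ with
$\alpha<0$ and $0\leq k<\alpha(\lambda)$. Counting them gives (a). We also see
that $\Ut_\lambda\subset N\subset\Bt$, so $e_\lambda=Nt_\lambda$. The rest of
(b) follows from \eqref{conj}.

By \eqref{conj} we have $z^{-\lambda}Uz^\lambda\subset P$, so $U$ fixes
$t_\lambda$ and $B^-Ut_\lambda\subset e_\lambda$. As $B^-U$ is dense in $\GC$,
it follows that $\GC t_\lambda\subset X_\lambda$. Since $P=\Bt\GC$, we get
$e_\lambda\subset Pt_\lambda\subset X_\lambda$. Thus $X_\lambda$ is the closure
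of a $P$-orbit, which proves (c).
\end{proof}

\begin{proposition}\label{upper}
If $\lambda$ and $\mu$ are antidominant, then
$X_\lambda*X_\mu\subset X_{\lambda+\mu}$.
\end{proposition}

\begin{proof}
Let $x\in e_\lambda$. By Lemma~\ref{anti}(b), $x=uz^\lambda P$ with $u\in N$,
and
\[
uz^\lambda e_\mu=u\,(z^\lambda Nz^{-\lambda})\,t_{\lambda+\mu}
\subset Nt_{\lambda+\mu}=e_{\lambda+\mu}.
\]
Taking closures gives $uz^\lambda X_\mu\subset X_{\lambda+\mu}$. The left side
is $x*X_\mu$, by Lemmas \ref{equiv} and \ref{anti}(c). The proposition follows
because $e_\lambda$ is dense in $X_\lambda$ and $*$ is continuous.
\end{proof}

\section{Lifting Schubert varieties}

The next lemma is the main step. It says that as soon as the point $t_\nu$
lifts through multiplication, a birational model of $X_\nu$ lifts too.

\begin{lemma}\label{lift}
Let $A_1,\dots,A_n$ be closed $P$-invariant subsets of $\LG$, and let
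$m:A_1\times\dots\times A_n\to\LG$ be multiplication. Suppose that $t_\nu$ is
in the image of $m$. Then there are an irreducible projective variety $Z$ and a
continuous map $d:Z\to A_1\times\dots\times A_n$ such that $m\circ d$ is a
birational morphism from $Z$ onto $X_\nu$.
\end{lemma}

\begin{proof}
Write $t_\nu=a_1*\dots*a_n$ with $a_i\in A_i$. Put $y_0=t_0$ and
$y_i=a_1*\dots*a_i$, so that $y_n=t_\nu$. Choose one of the projective
varieties $V$ of (B) containing every $y_i$, and let $Z$ be the closure of the
orbit
\[
O=\{(uy_1,\dots,uy_n): u\in\Ut_\nu\}\subset V^{n-1}\times X_\nu .
\]
By (C), $u\mapsto uy_n$ is an isomorphism $\Ut_\nu\to e_\nu$. So $O$ is the
graph of a morphism $e_\nu\to V^{n-1}$. Hence $Z$ is an irreducible projective
variety, and the last projection $Z\to X_\nu$ is onto and is an isomorphism
over $e_\nu$.

Using the topological group structure, define a continuous map $d:Z\to\LG^n$ by
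\[
d(v_1,\dots,v_n)=(v_1,\ v_1^{-1}*v_2,\ \dots,\ v_{n-1}^{-1}*v_n).
\]
We claim that $d$ takes its values in $A_1\times\dots\times A_n$. For
$1\leq i\leq n$ we have $y_i\in y_{i-1}*A_i$, and so Lemma~\ref{equiv} gives
\[
uy_i\in(uy_{i-1})*A_i\qquad\text{for all } u\in\Ut_\nu .
\]
Here $uy_0=t_0$, since $u\in P$. This proves the claim on $O$, and it extends
to $Z$ because the $A_i$ are closed. Finally, the product of the entries of
$d(v_1,\dots,v_n)$ is $v_n$, so $m\circ d$ is the last projection.
\end{proof}

\noindent\emph{Remark:} For an arbitrary continuous map, a section over each
cell does not imply surjectivity in homology; consider the map from a disk to
$S^2$ that collapses the boundary. Moreover, the multiplication of $\LG$ is not
algebraic \cite[\S 3]{lm}. The reason for passing to partial products is that
the section over $e_\nu$ then becomes algebraic, so that its closure is a
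cycle.

\section{The canonical generating variety}

It is no harder to allow the factors to be different.

\begin{theorem}\label{general}
Let $\mu_1,\dots,\mu_n\in\Qv$ be antidominant, with sum $\mu$, and let
$m:X_{\mu_1}\times\dots\times X_{\mu_n}\to\LG$ be multiplication. Then

a) the image of $m$ is $X_\mu$, and $\dim X_\mu=\sum_i\dim X_{\mu_i}$;

b) $m_*:H_*(X_{\mu_1}\times\dots\times X_{\mu_n})\to H_*X_\mu$ is onto.
\end{theorem}

\begin{proof}
The $X_{\mu_i}$ are $P$-invariant by Lemma~\ref{anti}(c), so Lemma~\ref{lift}
applies to $m$.

a) The image lies in $X_\mu$ by repeated use of Proposition~\ref{upper}. It
contains $t_\mu=t_{\mu_1}*\dots*t_{\mu_n}$, and hence all of $X_\mu$ by
Lemma~\ref{lift}. The dimensions add by Lemma~\ref{anti}(a).

b) The group $H_*X_\mu$ is spanned by the classes $[X_\nu]$ with
$t_\nu\in X_\mu$. Each such $t_\nu$ is in the image of $m$, by (a). With $Z$
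and $d$ as in Lemma~\ref{lift}, we have $[X_\nu]=m_*(d_*[Z])$.
\end{proof}

Since $-\alpha_0^\vee$ is antidominant, we may take
$\mu_1=\dots=\mu_n=-\alpha_0^\vee$. This proves Theorem~\ref{main}.

For completeness we deduce the consequence, also drawn in \cite{lm}, that
explains the term ``generating variety'' and recovers Bott's finite generation
theorem.

\begin{corollary}
The varieties $X_{-n\alpha_0^\vee}$, $n\geq 1$, cover $\LG$, and the image of
$H_*X_{-\alpha_0^\vee}$ generates the ring $H_*\LG$. In particular, this ring
is finitely generated.
\end{corollary}

\begin{proof}
Let $X=X_{-\alpha_0^\vee}$, and let $R$ be the Weyl group orbit of
$-\alpha_0^\vee$, that is, the set of coroots of long roots. As $X$ is
$P$-invariant, it contains $t_\gamma$ for every $\gamma\in R$.

The set $R$ generates $\Qv$. Indeed, the long roots span the same vector space
as all the roots, so for a short root $\beta$ there is a long root $\alpha$
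with $\beta(\alpha^\vee)>0$. Then $\beta(\alpha^\vee)=1$, and
$\beta^\vee=\alpha^\vee-s_\beta\alpha^\vee$, where $s_\beta$ is the reflection
in $\beta$.

Since $R=-R$, every $\nu\in\Qv$ is a sum of $n$ elements of $R$ for some
$n\geq 1$. Thus $t_\nu$ is a product of $n$ points of $X$. By
Theorem~\ref{main}, $X_\nu\subset X_{-n\alpha_0^\vee}$ and $[X_\nu]$ is in the
image of $H_*X^n$. As $H_*X$ is free of finite rank,
$H_*X^n=(H_*X)^{\otimes n}$, and the corollary follows.
\end{proof}

\end{document}
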